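\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Mainf}[Thm]{First Main Theorem}
\newtheorem{Mains}[Thm]{Second Main Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\Af}{\mathbb A^f}
\newcommand{\g}{\mathcal G}
\newcommand{\tg}{\widetilde{\mathcal G}}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Ab}{\mathcal A}
\newcommand{\HH}{\mathbf H}
\newcommand{\PH}{\mathbf{PH}}
\newcommand{\ii}{^{int}}
\newcommand{\tw}{^{tw}}
\newcommand{\m}{^{\times}}
\newcommand{\bs}{\backslash}
\newcommand{\isom}{\overset{\sim}{\to}}
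\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[$P$-adic uniformization via CM fields]
{$P$-adic uniformization of unitary\\ Shimura varieties via CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Varshavsky's theorems on the uniformization of
unitary Shimura varieties, and of automorphic bundles over them, by products
of Drinfeld's coverings. The algebra defining the Shimura variety is obtained
as the linear span of the CM fields of the special points on one complex leaf.
In this way linear algebra replaces both Margulis' arithmeticity theorem and
the Lie-theoretic part of the original proof. We also settle a case of the
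descent to the local reflex field which special points do not decide.
\end{abstract}
\maketitle

\section{Introduction}

A totally definite unitary group, split at several primes above $p$, acts on a
product of Drinfeld upper half-spaces and on its Drinfeld coverings. The
arithmetic quotients form a tower $X$ of projective varieties over a $p$-adic
field. Varshavsky \cite{V2} proved that $X$ is the Shimura variety of another
unitary group, defined by an algebra with involution $D\ii$, and that this
identification extends to the standard principal bundle and to automorphic
vector bundles. Our purpose is to prove these theorems more simply and in the
same generality.

Results of this kind have been obtained in two ways. Drinfeld \cite{Dr}
compared integral moduli spaces of abelian varieties and of $p$-divisible
groups. Rapoport and Zink \cite{RZ} extended his method and obtained, under
additional hypotheses, a twisted form of the First Main Theorem below. For later
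work in this direction see \cite{BZ, KRZ, RW, Van}. (We have not been able to
consult the recent preprint \cite{SW}.)

Cherednik \cite{Ch}, following Ihara \cite{Ih}, instead regarded $X$ as a
complex variety and studied the fixed points of its Hecke symmetries. This is
the method of \cite{V1, V2, V3}. In \cite{V2} the universal cover is found by
closing up a group of Hecke symmetries to a Lie group and analysing its Cartan
and isotropy subgroups, or by Yau's theorem. Margulis' theorem then supplies an
algebraic group. Its field of definition, its inner class, its adelic embedding
and its action on the principal bundle have to be identified one after another.

We stay with the second method, but construct the algebra first. Each special
point $q$ of the principal bundle carries a CM field $L_q$, embedded in a fixed
adelic algebra. Take special points $q_1,\dots,q_m$ on one complex leaf of the
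flat connection. For an open set of unitary elements $t_k\in L_{q_k}$, the
product $t_1\cdots t_m$ again fixes a special point, which forces its trace to
be rational. \emph{But this trace is multilinear in the $t_k$.} So the whole
ring generated by the $L_q$ has rational traces, and it is a rational form of
the adelic algebra, at all places at once. The same fixed points give the
signatures of its involution, and these give the product of balls. Apart from
the construction of $X$ and two local properties of Drinfeld's coverings, the
main external inputs are GAGA and the Hasse principle for algebras with
involution.

Several ingredients are borrowed. Working with the flat principal bundle and its
map to the flag variety, and comparing $p$-adic with complex stabilizers, are
ideas of \cite{V2} (compare \cite{NR}). Proposition \ref{P:lattice} and
Step 5 adapt arguments from \cite{V1, V2, V3}. Passing from rational traces to
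an algebra by means of the trace form is classical \cite{Tak, Vi}. As far as we
know, the multilinear argument of Step 3 and its use in Proposition
\ref{P:ball} are new.

The descent from $\CC$ to the local reflex field in \cite[\S3, Step 4]{V2}
relies on the reciprocity law at special points. This suffices when there is one
factor, or when $p$ is unramified, but not always (Remark \ref{R:example}). To
cover the remaining cases we add an argument with the abelian variety attached
to a single point. It needs no integral model of the Shimura variety.

Section 2 contains the statements and Section 3 the proof. The supplement to the
descent occupies Section 4.

\medskip
\centerline{\bf Notation and conventions}

1) Involutions are written $a\mapsto a^*$. Tensor products without a subscript
are over $\Q$, and $\Af$ is the ring of finite adeles of $\Q$.

2) $\PP^{d-1}$ is the space of lines. Non-archimedean analytic spaces are those
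of \cite{Be}.

3) For a finite extension $k\subset\CC_p$ of $\Q_p$, we write $W_k$ for its
Weil group, acting on $\CC_p$. The reciprocity map $\rec_k:W_k\to k\m$ takes
arithmetic Frobenius elements to uniformizers.

4) In a quotient $[T\times G]/\Gamma$ the action is
$(x,g)\gamma=(\gamma^{-1}x,g\gamma)$, and $G$ acts on the quotient from the
left. In an analytic space, adelic factors are taken to be discrete.

\section{Statement of the results}

\begin{Emp}
Let $K$ be a CM field with maximal real subfield $F$. Choose embeddings
$\infty_1,\dots,\infty_n$ of $K$ into $\CC$, one above each real place of $F$,
and fix $d\ge2$ and $1\le r\le n$. Let $D\ii$ be a central simple $K$-algebra of
degree $d$ with an involution inducing complex conjugation on $K$. On
$D\ii\otimes_{K,\infty_i}\CC\cong\Mat_d(\CC)$ the involution comes from a
Hermitian form. We assume that this form has signature $(d-1,1)$ for $i\le r$
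and is definite for $i>r$.

Let $\HH\ii$ be the group of similitudes, viewed over $\Q$, so that
$\HH\ii(\Q)=\{a\in D\ii: aa^*\in F\m\}$. Let $\PH\ii$ be its adjoint group. Put
$\tg=\HH\ii(\Af)$, let $Z$ be the closure of $K\m$ in $\tg$, and put
\[
\g=\tg/Z,\qquad \Z=(K\otimes\Af)\m/Z\subset\g .
\]
Let $M\subset\PP^{d-1}(\CC)^r$ be the set of $y=(y_1,\dots,y_r)$ such that every
$y_i^\perp$ is definite. For $z\in\CC\m$ let $h_y(z)\in\HH\ii(\R)$ act by
$\bar z/z$ on each $y_i$, and trivially on each $y_i^\perp$ and at
$\infty_{r+1},\dots,\infty_n$. This is a Shimura datum. Its reflex field $E$ is
the fixed field of the automorphisms of $\CC$ permuting
$\infty_1,\dots,\infty_r$.

A connected component $B$ of $M$ is a product of $r$ balls. Its stabilizer
$\Lambda$ in $\PH\ii(\Q)=\HH\ii(\Q)/K\m$ is dense in $\PH\ii(\R)^0$ by real
approximation. The complex points of the Shimura variety are
\[
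[M\times\g]/\PH\ii(\Q)=[B\times\g]/\Lambda .
\]
\end{Emp}

\begin{Emp}
Fix a prime $v\mid p$ of $E$, and identify $\CC$ with $\CC_p$ compatibly with
$E\subset E_v\subset\CC_p$. For $i\le r$ the embedding $\infty_i$ then defines a
prime $w_i$ of $K$, with completion $K_i\subset\CC_p$, above a prime $v_i$ of
$F$. We assume that \emph{the $v_i$ are distinct and split in $K$, and that
$D_i:=D\ii\otimes_KK_i$ has invariant $1/d$}. A continuous automorphism of
$\CC_p$ permuting $\infty_1,\dots,\infty_r$ must fix each of them, so
$E_v=K_1\cdots K_r$. Put $W=W_{E_v}$.

Let $X\ii$ be the canonical model, with the signs of \cite{Mi2}, extended to
$E_v$. Suppose that $h_y$ factors through a $\Q$-torus, and that its cocharacter
$\mu_y$ is defined over a finite extension $k$ of $E_v$. The reciprocity law
then gives
\begin{equation}\label{E:rec}
\sigma[y,1]=[y,\,N_{k/\Q_p}\mu_y(\rec_k\sigma)]\qquad(\sigma\in W_k).
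\end{equation}
\end{Emp}

\begin{Emp}
Let $\Omega_i\subset\PP^{d-1}_{K_i}$ be the complement of the $K_i$-rational
hyperplanes, and let $\Sigma_i$ be Drinfeld's tower over it. The tower is
defined over $\widehat K_i^{nr}$ and has commuting actions of $\GL_d(K_i)$, of
$D_i\m$ and, semilinearly, of $W_{K_i}$. We use the following two properties
(\cite{Dr}; for the normalizations see \cite[1.4.1--1.4.4]{V1}).

\smallskip
(D1) The quotient of $\Sigma_i$ by a compact open subgroup of $D_i\m$ is a
disjoint union of finite \'etale coverings of
$\Omega_i\widehat\otimes\widehat K_i^{nr}$. The map
$\Sigma_i(\CC_p)\to\Omega_i(\CC_p)$ is a $D_i\m$-torsor, equivariant for
$\GL_d(K_i)\times W_{K_i}$. The diagonal $K_i\m\subset\GL_d(K_i)\times D_i\m$
acts trivially.

\smallskip
(D2) Let $L\subset\CC_p$ be an extension of $K_i$ of degree $d$, embedded in
$\Mat_d(K_i)$. Let $s\in\Sigma_i(\CC_p)$ lie over the line on which $L$ acts
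through $L\subset\CC_p$. Then there is a $K_i$-embedding $\iota_s:L\to D_i$ with
\[
l^{-1}s=\iota_s(l)s\quad(l\in L\m),\qquad
\sigma s=\iota_s(\rec_L\sigma)^{-1}s\quad(\sigma\in W_L).
\]
By (D1), the first formula determines $\iota_s$.
\end{Emp}

\begin{Emp}\label{E:X}
Let $D$ be a central simple $K$-algebra with a positive involution of the second
kind which splits at $w_1,\dots,w_r$ and is isomorphic to $D\ii$, as an algebra
with involution, at all finite places other than the $v_i$. Identify
$D\otimes_KK_i$ with $\Mat_d(K_i)$, and identify $D$ with $D\ii$ over the finite
adeles away from the $v_i$. Let $\HH$ be the similitude group of $D$, and put
$\Gamma=\HH(\Q)$. A similitude at $v_i$ is given by its $w_i$-component and its
multiplier. Hence
\[
\HH(\Af)=\prod_{i\le r}\GL_d(K_i)\times\g',\qquad
\tg=\prod_{i\le r}D_i\m\times\g',
\]
where $\g'$ is the product of $\prod F_{v_i}\m$ and the adelic group away from
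the $v_i$.

Put $\Omega=\prod\Omega_i$ and $\Sigma=\prod\Sigma_i$, over $\CC_p$. From now on
$S$ denotes a compact open subgroup of $\tg$ which is a product for the above
decomposition, and whose image in $\PH\ii(\Q_\ell)$ is torsion-free for some
$\ell\ne p$. The space
\[
S\bs[\Sigma\times\g']/\Gamma
\]
is finite \'etale over a finite union of quotients $\Gamma'\bs\Omega$. Here the
$\Gamma'\subset\prod\PGL_d(K_i)$ are torsion-free cocompact lattices, acting
freely and discretely, and the quotients are projective by the construction of
Mustafin and Kurihara \cite{Mus, Ku}. With its action of $W$, the space therefore
comes from a smooth projective $E_v$-scheme $X_S$. Put $X=\varprojlim X_S$.
\end{Emp}

\begin{Mainf}
The $E_v$-schemes $X$ and $X\ii$ are $\tg$-equivariantly isomorphic.
\end{Mainf}

\begin{Emp}
Put $Q=(\PP^{d-1}_{E_v})^r$, on which $\PH_{E_v}$ acts through
$\infty_1,\dots,\infty_r$. By GAGA the spaces
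$S\bs[\Sigma\times\g'\times\PH^{an}_{\CC_p}]/\Gamma$ define a $\tg$-equivariant
$\PH_{E_v}$-torsor $P$ over $X$. It has a flat connection, induced by the trivial
one, and an equivariant map $\rho:P\to Q$. The latter is given by
$\rho[s,g,\eta]=\eta z$, where $z\in\Omega$ is the image of $s$.

For an $E_v$-scheme $T$ with an action of $\PH_{E_v}$, let $T\tw$ be its twist by
the torsor of $K$-linear isomorphisms $D\otimes E_v\isom D\ii\otimes E_v$ of
algebras with involution. Then $\PH\ii_{E_v}$ acts on $T\tw$, and $Q\tw$ is the
flag variety of the Shimura datum. Let $P\ii$ be the canonical model of the
standard $\PH\ii_{E_v}$-torsor over $X\ii$ \cite[III]{Mi1}. Thus
\[
P\ii(\CC)=[B\times\PH\ii(\CC)\times\g]/\Lambda ,
\]
and the action of $\tg$, the evident flat connection and the map
$\rho\ii:P\ii\to Q\tw$, $[y,\eta,g]\mapsto\eta y$, are defined over $E_v$.

Every equivariant vector bundle on $Q\tw$ has the form $\mathcal W\tw$ for an
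equivariant bundle $\mathcal W$ on $Q$. The corresponding automorphic vector
bundles are $V=\PH\bs\rho^*\mathcal W$ on $X$ and
$V\ii=\PH\ii\bs(\rho\ii)^*\mathcal W\tw$ on $X\ii$.
\end{Emp}

\begin{Mains}
Every $\tg$-equivariant isomorphism $X\isom X\ii$ over $E_v$ lifts

a) to a $\tg$-equivariant isomorphism $V\isom V\ii$;

b) to a $\tg$-equivariant isomorphism of torsors $P\tw\isom P\ii$ which respects
the connections and takes $\rho\tw$ to $\rho\ii$.
\end{Mains}

\begin{Rem}
These are the Main Theorems of \cite{V2}. From that paper we assume only the
construction of the objects occurring in them. Our presentation differs at two
points.

First, in \cite{V2} the tower is viewed over $K_i$, so that a point includes an
embedding of $\widehat K_i^{nr}$. We keep only the integral powers of Frobenius
among these embeddings. This does not change $X_S$, since $K\m\cap S$ acts on
them through a subgroup of finite index in $\mathbb Z^r$.

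Second, the twist is given in \cite{V2} by a cocycle in the $r$ factors acting on
$Q$. If some $K_i\ne\Q_p$, then $\PH_{E_v}$ and $\PH\ii_{E_v}$ can also differ in
other factors above $v_i$. Our definition twists these as well.
\end{Rem}

\section{Proof of the Main Theorems}

{\bf Step 1.} We attach a CM field to each special point.

By (D1), the set $Y=\Sigma(\CC_p)\times\g'$ is a $\tg$-torsor over
$\Omega(\CC_p)$. It has a commuting right action of $\Gamma$, and $\xi a=a\xi$
for $\xi\in Y$ and $a\in K\m$. Suppose that $g\xi=\xi\gamma$ with
$g\in SZ=SK\m$. Then the class of $\gamma$ lies in one of the lattices $\Gamma'$
and fixes a point of $\Omega$, so $g=\gamma\in K\m$. Thus the compact group
$SZ/Z$ acts freely on $Z\bs Y/\Gamma$, with quotient $X_S(\CC_p)$. Passing to the
limit, and recalling that $\CC=\CC_p$, we get
\[
X(\CC)=Z\bs Y/\Gamma,\qquad P(\CC)=Z\bs(Y\times\PH(\CC))/\Gamma .
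\]

For $z\in\Omega(\CC_p)$ let $L_z$ be the algebra of those $a\in D$ for which $a$
and $a^*$ preserve all the lines $z_i$. The algebra $L_z\otimes_KK_i$ acts on
$z_i$ by a homomorphism $\chi_i$ to $\CC_p$. This homomorphism is injective,
because $z_i$ lies in no rational hyperplane. So $L_z\otimes_KK_i$ and $L_z$ are
fields. As the involution is positive, $L_z$ is a CM field on which $*$ is
complex conjugation. Call $z$, and the points of $P(\CC)$ above it,
\emph{special} if $[L_z:K]$ has the largest possible value $d$.

\begin{Lem}\label{L:many}
a) The fields $L_z$ with $z$ special span $D$.

b) Given extensions $L_i\subset\CC_p$ of $K_i$ of degree $d$, there is a special
$z$ with $\chi_i(L_z\otimes_KK_i)=L_i$ for all $i\le r$.
\end{Lem}

\begin{proof}
By weak approximation the elements $a=a^*$ of $D$ are dense in
$\prod\Mat_d(K_i)$. Consider those whose characteristic polynomial is irreducible
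over each $K_i$ and has a root generating $L_i$. By Krasner's lemma this is a
non-empty open condition, so such elements span $D$ over $K$. For such an $a$,
let $z_i$ be the eigenline belonging to that root. It lies in $\Omega_i$ by
irreducibility, and $L_z=K[a]$.
\end{proof}

Put
\[
\DD=(D\otimes\CC)\times(D\ii\otimes\Af),\qquad R=K\otimes(\CC\times\Af),\qquad
\J=\PH(\CC)\times\g .
\]
The algebra $\DD$ is free of rank $d^2$ over $R$. It has an involution, and a
reduced trace $\tr$ and norm $\Nrd$ with values in $R$. We embed $K$ diagonally
in $R$. The group $\J$ acts on $P(\CC)$, and on $\DD$ by conjugation. An element
$a\in\DD$ with $aa^*\in F\m$ defines an element $[a]\in\J$. For $1\le i\le n$,
write $a^{(i)}\in\Mat_d(\CC)$ and $\delta^{(i)}\in\PGL_d(\CC)$ for the components
at $\infty_i$ of $a\in\DD$ and $\delta\in\J$.

Let $\xi=(s,g)\in Y$ lie over a special $z$. Define an embedding
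$\varepsilon_\xi:L_z\to D\ii\otimes\Af$ compatible with $*$ by taking
$l\mapsto glg^{-1}$ away from the $v_i$, and $\iota_{s_i}\chi_i$ at $w_i$. The
component at $\bar w_i$ is then forced. From (D2) we get
\begin{equation}\label{E:stab}
\xi\gamma=\varepsilon_\xi(\gamma)\xi\qquad(\gamma\in L_z\cap\Gamma).
\end{equation}
The uniqueness of $\iota_s$ gives
$\varepsilon_{g'\xi}=g'\varepsilon_\xi g'^{-1}$ for $g'\in\tg$, and
$\varepsilon_{\xi\gamma}(\gamma^{-1}l\gamma)=\varepsilon_\xi(l)$ for
$\gamma\in\Gamma$. Hence the field
\[
L_q=\{(\eta l\eta^{-1},\varepsilon_\xi(l)):l\in L_z\}\subset\DD
\]
depends only on $q=[\xi,\eta]\in P(\CC)$, and
$L_{\delta q}=\delta L_q\delta^{-1}$ for $\delta\in\J$. At every place $L_q$
generates a maximal \'etale subalgebra. So $\tr$ and $\Nrd$ restrict to the
trace and norm of $L_q/K$.

\begin{Lem}\label{L:stab}
a) The stabilizer in $\J$ of a special point $q$ consists of the $[l]$ with
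$l\in L_q$ and $ll^*\in F\m$.

b) Suppose that $\delta\in\J$ fixes a point $q\in P(\CC)$. Then for each $i$ the
eigenvalues of $\delta^{(i)}$ have equal absolute values. If the eigenvalues of
$\delta^{(1)}$ are distinct, then $q$ is special.
\end{Lem}

\begin{proof}
An element $(\eta',g)$ fixes $[\xi,\eta]$ exactly when $g\xi\in Z\xi\gamma$ and
$\eta'=\eta\gamma\eta^{-1}$ for some $\gamma\in\Gamma$. Such a $\gamma$ fixes
$z$, so it lies in $L_z$. Now a) follows from \eqref{E:stab}. For b), the
relation $\gamma\gamma^*\in F$ in the CM field $L_z$ gives the first assertion.
If the eigenvalues are distinct, then $[K[\gamma]:K]=d$.
\end{proof}

{\bf Step 2.} We pass to the complex topology.

All coverings in the tower split over a small ball in $X_S(\CC)$. So $P(\CC)$ is
a complex manifold, and it is a flat principal bundle over $X_S(\CC)$ with group
$\PH(\CC)\times SZ/Z$, the second factor being discrete. This structure does not
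depend on $S$, and $\J$ permutes the horizontal leaves. Fix a leaf $N$, and let
$\Delta\subset\J$ be its stabilizer. Then $N$ is a connected Galois covering of a
component of $X_S(\CC)$, and its group of deck transformations lies in $\Delta$.

\begin{Lem}\label{L:leaf}
a) The $\Delta$-equivariant map $\rho:N\to Q(\CC)$ is a local isomorphism.

b) Every $\J$-orbit meets $N$. Hence $P(\CC)=[N\times\J]/\Delta$.

c) The fields $L_q$ with $q\in N$ special span $D\otimes\CC$ over $\CC$, after
projection to this factor of $\DD$.
\end{Lem}

\begin{proof}
a) The bijectivity of $d\rho$ on horizontal spaces is an algebraic condition. It
holds $p$-adically, since $\Sigma$ is \'etale over $Q$.

b) The space $\Omega$ is connected. By (D1), each component of a finite level of
$\Sigma$ therefore maps onto $\Omega$. Since $\tg$ is transitive on the fibres of
$Y\to\Omega(\CC_p)$, the image of any orbit meets every component of $X_{S,\CC}$.
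Finally, each fibre of $P(\CC)\to X_S(\CC)$ lies in a single orbit.

c) For $q\in P(\CC)$ let $U(q)\subset D\otimes\CC$ be the span in question,
formed for the leaf through $q$. Then $U((\eta,g)q)=\eta U(q)\eta^{-1}$. So $U$
is a horizontal holomorphic subbundle of the flat vector bundle on $X_{S,\CC}$
associated with $P$ and $D\otimes\CC$. By GAGA it is algebraic. Pull it back, now
$p$-adically, to a connected component of a finite level of $\Sigma$. There it is
a horizontal subbundle of the trivial bundle, hence a constant subspace of
$D\otimes\CC$. As the component maps onto $\Omega$, this subspace contains $L_z$
for every special $z$. By Lemma \ref{L:many}, a), the subbundle has full rank.
\end{proof}

{\bf Step 3.} We show that the fields along $N$ span a rational form of $\DD$.

For special $q\in N$ put $T_q=\{t\in L_q:tt^*=1\}$. By Lemma \ref{L:stab}, a),
this group acts on $N$ and fixes $q$. Embed it in $\GL_d(\CC)^n$ by
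$t\mapsto(t^{(i)})$. It contains $l/l^*$ for all $l\in L_q\m$, so its closure
$\overline T_q$ is the whole unitary group $(S^1)^{dn}$ of $L_q\otimes\R$.

\begin{Lem}\label{L:fix}
Let $q_1,\dots,q_m\in N$ be special, let $q\in N$, and write
$\rho(q)=(y_1,\dots,y_r)$. Let $(\theta_k)\in\prod\overline T_{q_k}$ be
sufficiently close to $1$. Suppose that each $y_i$ is the eigenline of a simple
eigenvalue of $(\theta_1\cdots\theta_m)^{(i)}$. Then $t_1\cdots t_m$ has a fixed
point in $N$ for all $(t_k)\in\prod T_{q_k}$ sufficiently close to $(\theta_k)$.
\end{Lem}

\begin{proof}
We first show that the action of $t\in T_{q_k}$ on $N$ tends to the identity,
locally uniformly, as $t\to1$. Let $O'\Subset O$ be connected open subsets of $N$
with $\rho|_O$ injective. For $t$ near $1$, both $t$ and
$(\rho|_O)^{-1}\circ t\circ\rho$ are lifts to $N$ of the map $t\circ\rho$ on
$O'$. They coincide as soon as they agree at one point, that is, as soon as $t$
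maps one point of $O'$ into $O$. So if $tx\to x$ for one $x\in O'$, then this
holds uniformly on $O'$. The set of such $x$ is therefore open and closed. It
contains $q_k$, so it is $N$.

Now take $O'\ni q$. For $(t_k)$ in a fixed neighbourhood of $1$, the product
$t=t_1\cdots t_m$ maps $O'$ into $O$. Eigenlines of simple eigenvalues vary
continuously. So for $(t_k)$ near $(\theta_k)$, the element $t$ fixes $\rho(x)$
for some $x\in O'$. Then $\rho(tx)=\rho(x)$, and hence $tx=x$.
\end{proof}

\begin{Prop}\label{P:trace}
If $q_1,\dots,q_m\in N$ are special and $a_k\in L_{q_k}$, then
$\tr(a_1\cdots a_m)\in K$.
\end{Prop}

\begin{proof}
The function $f(a_1,\dots,a_m)=\tr(a_1\cdots a_m)/d$ is $K$-multilinear. It is
therefore a polynomial, with coefficients in $R$, on the $K$-vector space
$\prod L_{q_k}$.

Apply Lemma \ref{L:fix} with $q=q_1$ and $(\theta_k)=(\theta_1,1,\dots,1)$, where
each $\theta_1^{(i)}$ has distinct eigenvalues. For $(t_k)$ near this point,
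$t=t_1\cdots t_m$ fixes some $x\in N$. By Lemma \ref{L:stab} the point $x$ is
special, and $t\in R\m l$ for some $l\in L_x\m$. Hence
\[
\tr(t)^d=\frac{\tr(l)^d}{\Nrd(l)}\,\prod_k\Nrd(t_k)\in K .
\]
These tuples $(t_k)$ are Zariski dense in $\prod L_{q_k}$, because their closure
in $\prod L_{q_k}\otimes_{K,\infty_1}\CC=\CC^{dm}$ contains a non-empty open
subset of $(S^1)^{dm}$. Applying the $K$-linear forms on $R$ which vanish on $K$,
we see that $f^d$ has coefficients in $K$.

Expand $f$ around $(1,\dots,1)$, where its value is $1$. Over the $\Q$-algebra
$R$, a power series with constant term $1$ is recovered from its $d$-th power by
the binomial series. So $f$ has coefficients in $K$ too.
\end{proof}

\begin{Cor}\label{C:alg}
The sum $A$ of the fields $L_q$, for $q\in N$ special, is a $*$-stable central
simple $K$-algebra, and $A\otimes_KR=\DD$. Every element of $\Delta$ has the form
$\zeta[a]$ with $\zeta\in\Z$, $a\in A$ and $aa^*\in F\m$.
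\end{Cor}

\begin{proof}
By Lemma \ref{L:leaf}, c), there are $a_1,\dots,a_{d^2}\in\bigcup L_q$ such that
the $a_j^{(1)}$ form a basis of $\Mat_d(\CC)$. The matrix $(\tr(a_ja_k))$ has
entries in $K$, and it is invertible because its image under $\infty_1$ is. So
the $a_j$ form an $R$-basis of $\DD$. If $a$ belongs to the ring generated by the
$L_q$, then all $\tr(aa_k)$ lie in $K$, and hence so do the coordinates of $a$.
This ring therefore equals $\bigoplus Ka_j=A$, which proves the first assertion.

An element of $\Delta$ permutes the $L_q$, so it induces an automorphism of
$(A,*)$. By Skolem--Noether this is conjugation by some $a\in A$ with
$aa^*\in F\m$. The same then holds on $\DD=A\otimes_KR$.
\end{proof}

{\bf Step 4.} We determine $N$, $A$ and $\Delta$.

The map $a\mapsto a^{(i)}$ identifies $A\otimes_{K,\infty_i}\CC$ with
$\Mat_d(\CC)$. Let $b_i$ be a Hermitian form on $\CC^d$ inducing the involution
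of $A$.

\begin{Prop}\label{P:ball}
The form $b_i$ is definite for $i>r$ and, up to sign, has signature $(d-1,1)$ for
$i\le r$. The map $\rho$ identifies $N$ with a connected component of the set of
$(y_i)\in Q(\CC)$ for which all $y_i^\perp$ are definite.
\end{Prop}

\begin{proof}
Let $q\in N$ and $\rho(q)=(y_i)$. By a \emph{dilation} we mean an isometry which
multiplies the vectors of a hyperbolic pair by real numbers $\kappa>1$ and
$\kappa^{-1}$, and fixes their orthogonal complement. Choose
$u\in\prod_{i\le n}U(b_i)$ close to $1$ as follows.
\begin{itemize}
\item If $i>r$, then $u^{(i)}$ is a dilation when $b_i$ is indefinite, and the
identity otherwise.
\item If $i\le r$ and $y_i$ is isotropic, then $u^{(i)}$ is a dilation stretching
$y_i$.
\item If $i\le r$ and $y_i$ is not isotropic, then $u^{(i)}$ acts on $y_i$ by a
non-real scalar. On $y_i^\perp$ it is a dilation when $y_i^\perp$ is indefinite,
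and the identity otherwise.
\end{itemize}
Each $y_i$ is then the eigenline of a simple eigenvalue.

Write $A=L_{q_1}+\dots+L_{q_m}$. Taking skew elements, we see that the
multiplication map $\prod\overline T_{q_k}\to\prod U(b_i)$ is a submersion at
$1$. So $u=\theta_1\cdots\theta_m$ with $(\theta_k)$ close to $1$. By Lemma
\ref{L:fix}, $u$ is a limit of elements having fixed points in $N$. By Lemma
\ref{L:stab}, b), no dilation can then occur in $u$. Thus $b_i$ is definite for
$i>r$, and $y_i^\perp$ is definite for $i\le r$.

It follows that $\rho(N)$ lies in a connected component $\prod B_i$ of the set in
the statement. Here $B_i=\PP^{d-1}(\CC)$ if $b_i$ is definite. Otherwise
$\pm b_i$ has signature $(d-1,1)$ and $B_i$ is a ball. By Corollary \ref{C:alg},
$\Delta$ preserves the product of the Fubini--Study and Bergman metrics on
$\prod B_i$. The pull-back of this metric to $N$ descends to a compact component
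of $X_S(\CC)$, so it is complete. Hence the local isometry $N\to\prod B_i$ is a
covering. Its target is simply connected, so it is an isomorphism.

Suppose that some $B_i$ is a projective space. Then there is a non-constant
morphism $\PP^1\to X_{S,\CC}$, and so, by \ref{E:X}, a non-constant analytic map
$\PP^1_{\CC_p}\to\Gamma'\bs\Omega$. The Berkovich projective line is simply
connected \cite[\S4.2]{Be}, so this map lifts to $\Omega$. That is impossible,
since $\Omega$ lies in an affine space.
\end{proof}

The algebras with involution $A$ and $D\ii$ are thus isomorphic over every
completion of $F$: at the finite places by Corollary \ref{C:alg}, and at the real
places by Proposition \ref{P:ball}. By the Hasse principle for adjoint groups
\cite[Thm.~6.22]{PR}, applied to the group of $K$-automorphisms of $(D\ii,*)$,
there is a $K$-isomorphism $(D\ii,*)\isom(A,*)$. By Skolem--Noether, the
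resulting automorphism of $D\ii\otimes\Af$ is conjugation by some $g\in\tg$.
After replacing $N$ by $g^{-1}N$ we have
\[
A=\{(\psi(a),a):a\in D\ii\}
\]
for an isomorphism $\psi:D\ii\otimes\CC\isom D\otimes\CC$ of algebras with
involution. We use $\psi$ to identify $\PH\ii$, $P\tw$ and $Q\tw$ over $\CC$ with
$\PH$, $P$ and $Q$. Then $A=D\ii$, the leaf $N$ is a component $B$ of $M$, and
$\Delta\subset\Z\times\Lambda\subset\J$.

\begin{Prop}\label{P:lattice}
$\Delta=\Lambda$.
\end{Prop}

\begin{proof}
Let $\Lambda'$ be the projection of $\Delta$ to $\Lambda$. The space
$X_S(\CC)=S\bs[B\times\g]/\Delta$ is compact, and so are the stabilizers in
$\PH\ii(\R)^0$ of the points of $B$. Hence $\Lambda'$ is cocompact in
$\PH\ii(\R)^0\times\PH\ii(\Af)$. As $\Lambda$ is discrete in this group,
$\Lambda'$ has finite index in $\Lambda$. Choose $e\ge1$ such that $\Lambda'$
contains all $e$-th powers in $\Lambda$.

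Suppose that $[a]\in\Lambda$ fixes a point $q\in B=N$, and that each
$(a^e)^{(i)}$ has distinct eigenvalues. Some element $\zeta[a^e]$ of $\Delta$
then fixes $q$. By Lemma \ref{L:stab}, $q$ is special and $\zeta[a^e]=[l]$ for a
generator $l$ of $L_q$. So $a$ commutes with the maximal subfield $L_q$ of $A$.
Therefore $a\in L_q$, and $[a]\in\Delta$.

The conditions imposed on $[a]$ define a non-empty open subset of
$\PH\ii(\R)^0$. Thus $\Delta\cap\Lambda$ is open in $\Lambda$ for the real
topology. A dense subgroup of a connected group has no proper open subgroup, so
$\Lambda\subset\Delta$. Finally, an element of $\Delta\cap\Z$ fixes all points of
$N$, including the special ones. By Lemma \ref{L:stab}, a), it equals $[l]$ with
$l$ central, so it is trivial.
\end{proof}

Lemma \ref{L:leaf}, b) now reads
\[
P\tw(\CC)=[B\times\PH\ii(\CC)\times\g]/\Lambda=P\ii(\CC),
\]
and this identification respects the group actions, the connections and the maps
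to $Q\tw$. By GAGA at each level we obtain equivariant algebraic isomorphisms
\[
\varphi:X_\CC\isom X\ii_\CC,\qquad \varphi_P:P\tw_\CC\isom P\ii_\CC .
\]

{\bf Step 5.} We descend to $E_v$. The fixed field of $W$ in $\CC_p$ is $E_v$
\cite[Thm.~1]{Tat}, so it suffices to show that $\varphi$ and $\varphi_P$ commute
with $W$.

\begin{Lem}\label{L:aut}
The group of $\tg$-equivariant automorphisms of $X\ii_\CC$ is $\Z$. It acts
freely on $X\ii(\CC)$.
\end{Lem}

\begin{proof}
The action is free because $\Z\cap\Lambda=1$ in $\g$. An equivariant automorphism
takes $B\times\{1\}$ to a component $B\times\{g\}$ with the same stabilizer
$\Lambda$. So $g$ normalizes the preimage of $\Lambda$ in $\tg$, and also the
commutator subgroup of this preimage. The latter lies in $D\ii$ and, by real
approximation, spans it over $K$. By Skolem--Noether, $g\in\Z\cdot\PH\ii(\Q)$.

After composition with an element of $\Z$, the automorphism is therefore given by
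$[y,1]\mapsto[\beta(y),1]$, where $\beta:B\to M$ is holomorphic and commutes with
$\Lambda$. By density $\beta$ commutes with $\PH\ii(\R)^0$, so the stabilizer of
$y$ fixes $\beta(y)$. Hence for each $i$ either $\beta(y)_i=y_i$ for all $y$, or
$d=2$ and $\beta(y)_i=y_i^\perp$ for all $y$. The second map is not holomorphic.
\end{proof}

Identify $X(\CC)$ with $X\ii(\CC)$ by $\varphi$, and write $\sigma$ and
$\sigma\ii$ for the two actions of $\sigma\in W$. By the lemma,
\[
\sigma\ii=c(\sigma)\,\sigma
\]
for a homomorphism $c:W\to\Z$. We have to show that $c=1$.

\begin{Lem}\label{L:special}
If $\sigma\in W$ fixes pointwise an extension $L_i\subset\CC_p$ of $K_i$ of
degree $d$ for every $i\le r$, then $c(\sigma)=1$.
\end{Lem}

\begin{proof}
Take $z$ as in Lemma \ref{L:many}, b). By Lemma \ref{L:leaf}, b), there is a
point $q=[\xi,\eta]\in N$ with $\xi=(s,g)$ over $z$. Its image in $X(\CC)$ is
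$x=[\xi]=[y,1]$, where $y=\rho(q)$. By (D2), $\sigma x=ax$ for
\[
a=\bigl(\iota_{s_i}(\rec_{L_i}\sigma)^{-1}\bigr)_{i\le r}
\in\prod D_i\m\times\{1\}\subset\tg .
\]
Since $L_q\subset A$, the map $\varepsilon_\xi$ embeds $L_z$ in $D\ii$, and $L_z$
acts on $y_i=\eta z_i$ through $\chi_i$. So $h_y$ factors through the unitary
torus of $L_z$. The cocharacter $\mu_y$ has weight $-1$ at each $\chi_i$, weight
$1$ at each $\bar\chi_i$, and weight $0$ at the other embeddings of $L_z$. It is
defined over $k=L_1\cdots L_r$. The element $N_{k/\Q_p}\mu_y(\rec_k\sigma)$ is
unitary and trivial away from the $v_i$, and its component at $w_i$ is
\[
\iota_{s_i}(N_{k/L_i}\rec_k\sigma)^{-1}=\iota_{s_i}(\rec_{L_i}\sigma)^{-1}.
\]
It therefore equals $a$, and \eqref{E:rec} gives $\sigma\ii x=ax=\sigma x$.
\end{proof}

Taking the $L_i$ unramified, we find that \emph{$c$ is trivial on inertia and
$c^d=1$}. If the $L_i$ can also be chosen with $L_1\cdots L_r$ totally ramified
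over $E_v$, then $c=1$. This is possible when $r=1$. It is also possible when all
$K_i$ are unramified over $\Q_p$, with $L_i=K_i(p^{1/d})$. Proposition
\ref{P:twist} below shows that $c=1$ in all cases, which proves the First Main
Theorem.

For $\sigma\in W$, the conjugate of $\varphi_P$ by $\sigma$ now differs from
$\varphi_P$ by an equivariant horizontal automorphism of the torsor $P\ii_\CC$.
Such an automorphism takes $[y,1,1]$ to $[y,\eta,1]$, where $\eta$ is independent
of $y$ and centralizes $\Lambda$. As $\Lambda$ is Zariski dense in the adjoint
group $\PH\ii$, we get $\eta=1$. So $\varphi_P$ is defined over $E_v$.

By Lemma \ref{L:aut}, any other equivariant isomorphism $X\isom X\ii$ has the
form $\zeta\varphi$ with $\zeta\in\Z$, and it lifts to $\zeta\varphi_P$. This
proves part b) of the Second Main Theorem. Part a) follows, because
$V=\PH\ii\bs(\rho\tw)^*\mathcal W\tw$. \qed

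\section{The remaining cases of the descent}

\begin{Rem}\label{R:example}
The elements $\sigma$ of Lemma \ref{L:special} need not generate $W$. Take $p=2$,
$d=3$, $r=2$, $K_1=\Q_2$ and $K_2=E_v=\Q_2(\omega,\sqrt[3]{2\omega})$, where
$\omega$ is a primitive cube root of unity. A cubic extension of $\Q_2$ is either
unramified or generated by a cube root of $2$. In both cases its composite with
$E_v$ is the unramified cubic extension of $E_v$. So the twist of $X\ii$ by an
unramified character $W\to\Z$ of order $3$ is a different model which still
satisfies \eqref{E:rec}.
\end{Rem}

\begin{Prop}\label{P:twist}
The homomorphism $c$ is trivial.
\end{Prop}

We need a lemma on $p$-divisible groups. Let $\sigma\in W$ induce a positive
power of Frobenius on the residue field. Let $\mathcal H$ be an abelian scheme or
a $p$-divisible group over the integers of a finite extension of $\Q_p$, and let
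$V\mathcal H$ be its rational Tate module. We have the conjugation map
$\sigma:V\mathcal H\to V(\sigma\mathcal H)$, and the Frobenius isogeny
$\mathrm{Fr}:\overline{\mathcal H}\to\overline{\sigma\mathcal H}$ between the
reductions. Call a quasi-isogeny $f:\sigma\mathcal H\to\mathcal H$
\emph{normalized} if $\bar f\circ\mathrm{Fr}=1$.

\begin{Lem}\label{L:Tate}
Let $f_1,f_2$ be normalized quasi-isogenies for $p$-divisible groups
$\mathcal H_1,\mathcal H_2$. If a linear map
$\beta:V\mathcal H_1\to V\mathcal H_2$ commutes with an open subgroup of inertia,
then $(f_2\sigma)\beta=\beta(f_1\sigma)$.
\end{Lem}

\begin{proof}
By Tate's full faithfulness theorem \cite[Thm.~4]{Tat}, a multiple of $\beta$
comes from a homomorphism over the integers of a finite extension of
$\widehat\Q_p^{nr}$. As Frobenius is functorial, $f_2\circ\sigma(\beta)$ and
$\beta\circ f_1$ have the same reduction. Reduction is injective on homomorphisms
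of $p$-divisible groups, so they are equal.
\end{proof}

We also note that
\begin{equation}\label{E:Z}
\zeta\in Z,\ \ \zeta\bar\zeta=1\quad\Longrightarrow\quad
\zeta^2\in K^1:=\{a\in K:a\bar a=1\}.
\end{equation}
Indeed, $K^1$ is discrete in the finite ideles by Kronecker's theorem. So the map
$\zeta\mapsto\zeta/\bar\zeta$ takes the closure of $K\m$ into $K^1$.

\begin{proof}[Proof of Proposition \ref{P:twist}]
Suppose that $c(\sigma)$ has prime order $\ell$. We may replace $\sigma$ by any
power prime to $\ell$. So we may assume that $\sigma$ induces a positive power of
Frobenius, that it acts on $\Hom(K,\CC_p)$ with $\ell$-power order, and that it
fixes the unramified extension of each $K_i$ whose degree is the prime-to-$\ell$
part of $d$.

\smallskip
\emph{a) Choice of a point.} Call $i\le r$ \emph{good} if $K_i$ contains the
$\ell$-th roots of unity. By Kummer theory, a $p$-adic field containing these
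roots has a $(\mathbb Z/\ell)^2$-extension. Any element of its Galois group fixes
a subextension of degree $\ell$. By iteration, $\sigma$ fixes an extension $L_i$
of $K_i$ of degree $d$ for each good $i$. By Lemma \ref{L:special}, not all $i$
are good. In particular, $\ell$ is odd.

For good $i$, let $z_i$ be the line attached to $L_i$ in (D2). For the other $i$,
let $z_i$ be any point of $\Omega_i(\overline\Q_p)$ fixed by $\sigma$. Such a
point exists, because the fixed field of $\sigma$ has procyclic absolute Galois
group and so has infinite degree over $K_i$. Choose $\xi\in Y$ over $z=(z_i)$
whose image in $X(\CC)$ has the form $x=[y,1]$ with $y\in B$.

Let $k$ be a finite extension of $E_v$, fixed by $\sigma$, which contains the
$L_i$ and over which $z$ is rational. By (D1), for $\tau\in W_k$ we have
$\tau\xi=g(\tau)\xi$ with $g(\tau)\in\prod D_i\m\times\{1\}$, and $g$ is
continuous on inertia. Thus
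\begin{equation}\label{E:x}
\tau\ii x=c(\tau)g(\tau)x .
\end{equation}
The element $g(\tau)$ is unitary and trivial away from the $v_i$. For good $i$,
(D2) shows that its component at $\bar w_i$ is $\jmath_i(\rec_{L_i}\tau)$, where
$\jmath_i(l)=\iota_{s_i}(l)^*$.

\smallskip
\emph{b) Two abelian varieties.} The orbits of $\sigma$ on $\Hom(K,\CC_p)$ have
odd length, so none of them is stable under complex conjugation. Hence there is a
$\sigma$-stable CM type $\Phi$ containing all embeddings which induce one of the
$w_i$. Let $\Ab_0$ and $\Ab_y$ be abelian varieties, taken up to isogeny, with
rational homology $K$ and $D\ii$ and Hodge structures $h_\Phi$ and $h_yh_\Phi$.

The pairs $(\Ab_y,\Ab_0)$ form a family of PEL type, a standard device (compare
\cite[\S6]{De} and \cite[\S3]{RSZ}). Its group consists of the $(u,t)$ with
$uu^*=1$ and $t\bar t\in\mathbb G_m$, acting on $D\ii\oplus K$ as left
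multiplication by $(tu,t)$. Its canonical model is given by the moduli problem
(\cite[\S\S4--5]{De}, \cite[\S8]{Ko}), and $(u,t)\mapsto u$ induces a morphism of
canonical models \cite[Cor.~5.4]{De}, finite at each level. This means the
following.

\smallskip
(M) Let $\tau\in\Aut(\CC/E)$ preserve $\Phi$. There are $y'\in B$ and
quasi-isogenies $f:\tau\Ab_y\to\Ab_{y'}$ and $f_0:\tau\Ab_0\to\Ab_0$ respecting
the PEL structure. For any such data, on adelic Tate modules we have
$f\tau=tu^{-1}$ and $f_0\tau=t$ for an adelic point $(u,t)$ of the group, and
$\tau\ii[y,1]=[y',u]$.

\smallskip
The point $x$ is algebraic over $\Q_p$. By Step 5, $\varphi$ is defined over a
finite extension of $E_v$. So $\Ab=\Ab_y$ and $\Ab_0$, with their structures, are
defined over a finite extension of $k$. For $\tau$ in its inertia group, apply (M)
with $f=f_0=1$. Together with \eqref{E:x} this gives $u(\tau)x=g(\tau)x$. Since
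$SZ/Z$ acts freely, $g(\tau)^{-1}u(\tau)$ lies in $Z$ for $\tau$ near $1$. By
\eqref{E:Z} and continuity, its square is $1$ for $\tau$ near $1$. Therefore, for
each finite place $w$ of $K$,
\begin{equation}\label{E:inertia}
\text{$\tau$ acts on $\Hom_{K_w}(V_w\Ab_0,V_w\Ab)$ as $g(\tau)_w^{-1}$}
\end{equation}
for all $\tau$ in an open subgroup of inertia. The CM abelian variety $\Ab_0$ has
potentially good reduction. By \eqref{E:inertia} for $w\nmid p$ and the criterion
of N\'eron--Ogg--Shafarevich, so has $\Ab$ (see \cite{ST} for both facts).

Next apply (M) to $\sigma$. By \eqref{E:x} we have
$(y',u)=(\gamma^{-1}y,\,b\,g(\sigma)\gamma)$, where $\gamma\in\HH\ii(\Q)$ and $b$
is an idele representing $c(\sigma)$. Comparing multipliers gives
$b\bar b\in F\m$. After composing $f$ with $\gamma:\Ab_{y'}\to\Ab$, we have
$K$-linear quasi-isogenies $f:\sigma\Ab\to\Ab$ and $f_0:\sigma\Ab_0\to\Ab_0$ with
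\begin{equation}\label{E:frob}
f\sigma=t\,b^{-1}g(\sigma)^{-1},\qquad f_0\sigma=t .
\end{equation}

\smallskip
\emph{c) The places prime to $p$.} Let $\ell'\ne p$ be a prime. On the
$\ell'$-adic Tate module, $f\sigma$ is the action of the quasi-isogeny
$\bar f\circ\mathrm{Fr}$ of $\overline\Ab$. By \eqref{E:frob} this action lies in
$K\otimes\Q_{\ell'}$. As $\mathrm{End}(\overline\Ab)\otimes\Q_{\ell'}$ acts
faithfully, $\bar f\circ\mathrm{Fr}$ lies in $K\m$. The same holds for $f_0$.
Multiplying $f$, $f_0$, $t$ and $b$ by elements of $K\m$, we may assume that $f$
and $f_0$ are normalized. Then $b_w=1$ for all $w\nmid p$, and consequently
$b\bar b=1$.

\smallskip
\emph{d) The places above $p$.} Let $w\mid p$ lie above none of the $v_i$. By
\eqref{E:inertia}, Lemma \ref{L:Tate} applies to every $K_w$-linear map
$V_w\Ab_0\to V_w\Ab$. By \eqref{E:frob} it gives $b_w=1$.

Now let $w=\bar w_i$ with $i$ good. No element of $\Phi$ induces $w$, so
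$\Ab_0[w^\infty]$ is \'etale. Hence $t_w=1$, and an open subgroup of inertia acts
trivially on $V_w\Ab_0$. Regard $V_w\Ab$ as an $L_i$-vector space through
$\jmath_i$. By \eqref{E:inertia}, inertia elements $\tau$ near $1$ act on it as
$(\rec_{L_i}\tau)^{-1}$. By \eqref{E:frob}, $f\sigma$ acts as
$b_w^{-1}(\rec_{L_i}\sigma)^{-1}$.

Compare this with the Lubin--Tate group $\mathcal H$ of a uniformizer $\varpi$ of
$L_i$ \cite{LT}. Its endomorphism $\varpi$ lifts Frobenius. If
$\rec_{L_i}\tau=\epsilon\varpi^j$ with $\epsilon$ a unit, then $\tau$ acts on
$V\mathcal H\cong L_i$ as $\epsilon^{-1}$. So inertia acts by
$\rec_{L_i}^{-1}$, and the normalized power $f_1$ of $\varpi$ satisfies
$f_1\sigma=(\rec_{L_i}\sigma)^{-1}$. Lemma \ref{L:Tate}, applied to a non-zero
$L_i$-linear map $V\mathcal H\to V_w\Ab$, gives $b_w=1$. Since $b\bar b=1$, also
$b_{w_i}=1$.

\smallskip
\emph{e) Conclusion.} We have $b^\ell\in Z$, so $b^{2\ell}\in K^1$ by
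\eqref{E:Z}. By c) this element is $1$. By c) and d), $b_w=1$ at every place $w$
for which $K_w$ contains a non-trivial $\ell$-th root of unity. Hence $b^2=1$.
This is impossible, since $c(\sigma)$ has odd prime order.
\end{proof}

\end{document}
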